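# The asymptotic number of triangle-free planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the number of labelled triangle-free planar graphs on $n$ vertices is asymptotic to $c\,n^{-7/2}\gamma^n n!$. We also count the connected and the 2-connected ones. The proof applies the Bernardi–Fusy bijection for maps of given girth to the red clusters of maps with red and blue edges.

## 1. Introduction

Giménez and Noy [GN], building on Bender, Gao and Wormald [BGW], proved that the number of labelled planar graphs is asymptotic to $c\,n^{-7/2}\gamma_0^n n!$, with $\gamma_0\approx27.227$. The corresponding problem for triangle-free planar graphs is listed as open by Noy, Requilé and Rué [NRR1], and I know of no later solution. The best previous results are the following.

- The class is addable, so it has a growth constant (McDiarmid, Steger and Welsh [MSW]). This gives neither its value nor the subexponential factor.
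- Drmota, Ramos and Rué [DRR] counted triangle-free *series-parallel* graphs. They point out that their method does not apply to planar graphs.
- Triangle-free *cubic* planar graphs are counted in [NRR1], and triangle-free cubic maps in [DNRR].
- Bernardi and Fusy [BF] counted *maps* of given girth; see also Bouttier and Guitter [BG]. The 3-connected bipartite maps are counted in [NRR2].

The general framework of [GNR] does not apply, because the 3-connected components of a triangle-free graph can contain triangles.

**Theorem 1.** Let $g_n$, $g_n^{(1)}$, $g_n^{(2)}$ be the numbers of arbitrary, connected and 2-connected triangle-free planar graphs on the vertex set $\{1,\dots,n\}$. There are positive constants $c_0,c_1,c_2,\gamma,R$ such that
$$g_n\sim c_0\,n^{-7/2}\gamma^n n!,\qquad g^{(1)}_n\sim c_1\,n^{-7/2}\gamma^n n!,\qquad g^{(2)}_n\sim c_2\,n^{-7/2}R^{-n}n!.$$
Let $B(x)=\sum g_n^{(2)}x^n/n!$, counting a single edge as 2-connected. Then $\gamma=e^{B'(R)}/R$. The number of components of a uniform triangle-free planar graph converges in law to $1+\mathrm{Poisson}(R-RB'(R)+B(R))$.

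The constant $R$ comes from three explicit equations in three unknowns. Solving them numerically gives $1/R\approx12.10$ and $\gamma\approx13.15$ (Section 7). These decimals are not certified, and the proof does not use them.

**Method.** Bernardi and Fusy characterize girth by a canonical orientation. This encodes maps of given girth by trees while recording *every face degree*. To count graphs we need 3-connected graphs with red and blue edges in which only red triangles are forbidden. In the corresponding maps, a red cluster has girth at least 4, and everything else can be absorbed into its face weights. The Bernardi–Fusy theorem therefore applies, and it leads to a rational parametrization (Section 3).

Graphs correspond to this map model with a *negative* weight on blue edges, so the usual theorems on positive systems are unavailable. We locate the singularity by a continuity argument (Sections 4–6).

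The cluster decomposition is a variant of the gasket decomposition of Borot, Bouttier and Guitter [BBG]. Gluing resolvents into a curve, and varying that curve, are standard techniques for matrix models [E].

## 2. Networks

Let $T(x,u,v)$ be the exponential generating function of 3-connected planar graphs with red and blue edges and no red triangle. Here $x,u,v$ mark vertices, red edges and blue edges. For variables $x,U,V$ put
$$D=U+V,\qquad S=\frac{xD^2}{1+xD},\qquad H=\frac{2}{x^2}T_v(x,U,V),\qquad K=\frac2{x^2}T_u(x,U,V).$$
Recolouring a red edge blue creates no red triangle. A 3-connected graph has at least six edges, and more edges than vertices. So, for nonnegative arguments,
$$K\le H,\quad K_x\le H_x,\quad K_V=H_U\le H_V,\quad UH_U+VH_V\ge\max(5H,\,xH_x).\tag{1}$$
For the same reason, strictly decreasing both $u$ and $v$ moves a positive point of the closure of the convergence domain of $T$ into its interior.

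### 2.1 Graph networks

A network is a connected graph with two unlabelled poles that is 2-connected and planar once the poles are joined. Every network is a parallel composition of pieces of three kinds [W]:

- the edge between the poles;
- series compositions of at least two networks;
- 3-connected graphs with the root edge removed and the other edges replaced by networks.

Let $U$ and $V$ count triangle-free networks with adjacent and non-adjacent poles, with $y$ marking edges. Series pieces are counted by $S$, and those with pole distance 2 by $xU^2$. In a 3-connected piece, colour an edge red if its network has adjacent poles. These pieces are then counted by $H$, and those with pole distance at least 3 by $K$. Hence
$$\log(1+V)=S+H,\qquad \log(U/y)=S-xU^2+K.\tag{2}$$
With $V_0=V-S$, $S_3=S-xU^2$ and $\xi=S/D$, this is a system with nonnegative coefficients:
$$\begin{gathered}\xi=x(U+V_0),\qquad S_3=x(2UV_0+V_0^2)+\xi S,\qquad S=xU^2+S_3,\\ V_0=e^{S+H}-1-S,\qquad U=ye^{S_3+K}.\end{gathered}\tag{3}$$

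Equations (2) say that $\Lambda_U=\Lambda_V=0$, where
$$\Lambda=T(x,U,V)+\frac{x^2}2\left[\int_0^{D}\frac{xz^2\,dz}{1+xz}-\frac{xU^3}3+D-U\log\frac Uy-(1+V)\log(1+V)\right].$$
On their solution we have $B(x,y)=\Lambda$. Indeed, both sides vanish at $y=0$ and have $y$-derivative $x^2U/(2y)$.

From now on $y=1$. Let $R>0$ be the radius of convergence of $D(x)$, and put $P(x)=(x,U(x),V(x))$. All coordinates of $P$ increase strictly. So $P(x)$ is interior to the convergence domain of $T$ for $0<x<R$.

### 2.2 Plane networks

A *coloured map* is a planar map with red and blue edges and no red cycle of length at most 3. A plane network is a coloured map obtained by deleting the root edge of a non-separable map with at least two edges. Give weight $x$ to its non-pole vertices, and weights $y_r,y_b$ to its red and blue edges.

Let $U$ and $V$ now count plane networks with and without a red edge between the poles. Parallel pieces are now ordered, and a 3-connected graph has two embeddings. Therefore
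$$\frac V{1+V}=y_b+S+2H,\qquad Z=1-y_b-(S-xU^2)-2K,\qquad UZ^2=y_r.\tag{4}$$
Here $1/Z$ counts possibly empty plane networks with no red path of length at most 2 between the poles.

Evaluating (4) at the graph point $P(x)$ *defines* $Z(x)$ and effective weights $y_r(x),y_b(x)$.

Let $\mathbf 1$ be the $2\times2$ all-ones matrix, and let $\mathcal H=\partial(K,H)/\partial(U,V)$. Define the symmetric matrices
$$Q_g=\operatorname{diag}\Big(\frac1U+2xU,\ \frac1{1+V}\Big)-S_D\mathbf 1-\mathcal H,$$
$$Q_m=\operatorname{diag}\Big(\frac Z{2U}+2xU,\ \frac1{(1+V)^2}\Big)-S_D\mathbf 1-2\mathcal H.$$
The matrix $Q_g$ is the Jacobian of (2), and the Hessian of $\Lambda$ in $(U,V)$ is $-x^2Q_g/2$. Differentiating (4) gives
$$Q_m\,\frac{\partial(U,V)}{\partial(y_r,y_b)}=\begin{pmatrix}Z/(2y_r)&1\\0&1\end{pmatrix}.\tag{5}$$

**Lemma 2.** Let $0<x<R$. Suppose that, at $P(x)$, we have $N:=S+H\le1/3$ and $Q_m$ is positive definite. Then
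$$N<0.3,\qquad 1/x>4.49,\qquad -0.054<y_b<0,\qquad 0.87<y_r<1.12,$$
$$Q_g\succeq I/8,\qquad xU',\,xV'\le3.7,\qquad xB''(x)\le0.7.$$

*Proof.* Put $N_3=\log U=S_3+K\in[0,N]$. By (2) and (4),
$$-y_b=e^{-N}-1+N+H,\qquad Z=e^{-N}+xU^2+2(H-K)=1-y_b-N_3-K.\tag{6}$$
By (3) and $D\ge e^N$, we have $x\le xU\le\xi\le Se^{-S}<1/4$. Also $S_D=2\xi-\xi^2$.

Put $\Gamma=D(H_V+2H_U)/3$. Since $V\le U/2$, (1) gives $\Gamma\ge UH_U+VH_V\ge5H$. The entries of $Q_m$ have positive sum, so
$$6\Gamma<\frac{DZ}{2U}+De^{-2N}+D(2xU-4S_D).$$
The last term is at most $-5S$. For the first two, use $D/U\le e^N$, $U-1\le N_3e^N$ and $e^{2N}<2$. They total at most
$$\tfrac12e^NZ+e^{-N}(1+N_3)\le\tfrac12+e^{-N}(1+S)+e^NH\le\tfrac32+(e^N-e^{-N})H\le\tfrac32+H.$$
Thus $6\Gamma+5S<3/2+H$, and so
$$29H+5S<3/2.$$
This yields $N<0.3$, $\xi<0.2223$, $S+\Gamma<0.32$ and $0<-y_b\le N^2/2+H<0.054$.

Next, $xU^2\ge S(U/D)^2\ge Se^{-2N}$. Hence $N_3\le0.452S+H<0.136$. By (6),
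$$e^{-N_3}\le e^{-N}+N-N_3\le Z\le1.054-N_3.$$
So $y_r=e^{N_3}Z^2$ lies between $0.87$ and $1.12$.

These bounds also give
$$2Q_g-Q_m\succeq\operatorname{diag}(1.25,\,0.93)-0.4\cdot\mathbf 1\succeq I/4.$$
Differentiating (2) gives
$$Q_g\,(xU',xV')^{\mathsf T}=(xS_x-xU^2+xK_x,\ xS_x+xH_x)^{\mathsf T}.$$
Both entries on the right have absolute value at most $S+\Gamma$. Hence $xU',xV'\le3.7$.

Finally, a block other than an edge has at least as many edges as vertices. Using $B_y=x^2U/2$, we obtain $xB''\le x+\frac x2(U-1+xU')\le0.7$. ∎

## 3. Counting coloured maps

### 3.1 Maps of girth at least 4

Let $G_j$ count rooted maps of girth at least 4, trees included, whose root face has degree $j$. Each other face of degree $i$ has weight $x_i$, and $G_0=1$. Put
$$G(X)=\sum_{j\ge0} G_jX^{-j-1},\qquad \Phi(X)=\sum_{i\ge4}x_iX^{i-1}.$$

**Theorem (Bernardi–Fusy [BF, §§6.1–6.2, with $d=4$]).** Define series $\beta,L_1,L_2,\dots$ and $X(z)=z^{-1}+L_1+\beta z$ by
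$$\beta=1+L_1^2+L_2,\qquad L_1=L_1^3+2L_1L_2+L_3,\qquad L_h=[z^{h+1}]\Phi(X(z))\quad(h\ge2).\tag{7}$$
Then, for $i\ge4$,
$$i\,\frac{\partial G_j}{\partial x_i}=\sum_{h\ge4}h\,[z^{-h}]X(z)^j\;[z^h]X(z)^i.\tag{8}$$

Equations (7) count the trees given by the canonical orientation. The $h$-th term of (8) counts maps with two root faces whose shortest separating cycle has length $h$. We need an integrated form; compare [BG].

**Lemma 3.** Put $g(z)=z\big(1-\sum_{h\ge1}L_hz^h\big)$ and $z^*=1/(\beta z)$. Then $G(X(z))=g(z)$, and
$$g(z)+g(z^*)=\Pi(X(z))-\Phi(X(z))$$
for a polynomial $\Pi$ of degree at most 2.

*Proof.* The series $g(z)+g(z^*)+\Phi(X(z))$ is invariant under $z\mapsto z^*$ and contains no $z^h$ with $h\ge3$. This gives $\Pi$.

Define $\widehat G$ by $\widehat G(X(z))=g(z)$. The first two equations of (7) give $1/g+g=X+O(z^3)$. Hence $\widehat G=X^{-1}+X^{-3}+O(X^{-5})$. Writing $\partial=\partial/\partial x_i$, it follows that
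$$\Psi(z):=zX'(z)\,(\partial\widehat G)(X(z))=z(X'\partial g-g'\partial X)=O(z^4).$$
The function $zX'$ changes sign under $z\mapsto z^*$. Differentiating the identity for $\Pi$ at fixed $X$ therefore gives
$$\Psi(z)-\Psi(z^*)=zX'\,\big(\partial\Pi(X)-X^{i-1}\big).$$
So $[z^h]\Psi=-\frac hi[z^h]X^i$ for $h\ge4$.

We have $\sum_jX(z)^{-j-1}[u^{-h}]X(u)^j=-z^h/(zX'(z))$. Thus (8) shows that $\partial\widehat G=\partial G$. When all the $x_i$ vanish, both series count plane trees. ∎

Suppose that $0\le x_i=O(\varepsilon^i)$ with $\varepsilon$ small. Then all these series converge. By Lemma 3, $G$ is bounded and analytic outside the segment $[L_1-2\sqrt\beta,\,L_1+2\sqrt\beta]$. Its two boundary values there satisfy
$$G_++G_-=\Pi-\Phi.$$
For maps with no girth constraint the same statement is classical [E, §3.1]. In that case $\Phi$ includes $x_1,x_2,x_3$, the segment is close to $[-2,2]$, and $\Pi(X)=X$.

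### 3.2 Clusters

Give coloured maps weight $f$ per face, $a$ per red edge and $b$ per blue edge. Fix $f>0$ and take $a,b>0$ small. There are only exponentially many maps, so the following series converge.

- Let $F_j$ count rooted coloured maps whose root face is unweighted, has degree $j$, and is bounded by red edges. Then $F_0=1$, $F_1=F_3=0$ and $F_2=a$.
- Let $\widetilde F_j$ count rooted coloured maps whose root vertex has degree $j$ and meets only blue edges. Then $\widetilde F_0=f$.

Put $F(X)=\sum F_jX^{-j-1}$ and $\widetilde F(X)=\sum\widetilde F_jX^{-j-1}$.

In a map counted by $F_j$, the red component of the root is an arbitrary map of girth at least 4. Take one of its non-root faces, of degree $i$, and collapse the complement of that face to a point. This gives a map counted by some $\widetilde F_l$. To reverse the operation, one distributes $l$ ordered half-edges among $i$ corners. So the face has weight
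$$x_i=\sum_l\binom{i+l-1}{l}\widetilde F_l=[X^{i-1}]\widetilde F(1-X).$$

Apply the same argument to the dual of a map counted by $\widetilde F_j$. Its blue root component is an unconstrained map with vertex weight $f$, edge weight $b$ and face weights $\tilde x_i=[X^{i-1}]F(1-X)$. Each red cycle of the original map lies inside one face of this component, so there is no further condition.

By Euler's formula, Section 3.1 applies with face weights $x_ia^{i/2}$ and $\tilde x_i(bf)^{i/2}/f$ respectively. We obtain short real segments $I$ near $0$ and $I'$ near $1$ such that
$$F_++F_-=\Pi(X)-\widetilde F(1-X)\ \text{ on }I,\qquad \widetilde F_++\widetilde F_-=\frac Xb-F(1-X)\ \text{ on }1-I'.\tag{9}$$
Here $\deg\Pi\le2$; the unused weights $x_1,x_2,x_3$ are absorbed in $\Pi$. As $a\to0$, the segment $I$ has length $\sim4\sqrt a$ and midpoint $O(a)$.

**Lemma 4.** There are real rational functions
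$$A(s)=\lambda s+c+\frac qs+\frac p{s+1},\qquad W(s)=(s+1)\Big(\frac rs+k+w(s+1)\Big),\qquad \lambda pr\ne0,\tag{10}$$
such that near $s=\infty$, $-1$ and $0$ the function $W$ equals, respectively,
$$\Pi(A)-F(A),\qquad F(A)+\widetilde F(1-A),\qquad \frac{1-A}b-\widetilde F(1-A).\tag{11}$$

*Proof.* Put $\lambda=\varepsilon^2$ and $q=-\delta^2$. Near $(\varepsilon,c,p,\delta)=(0,0,1,0)$, the critical values of $A$ are the analytic functions
$$c\pm2\varepsilon\sqrt{p-\delta^2}+O(\varepsilon^2),\qquad c+p\pm2\delta\sqrt{p-\varepsilon^2}+O(\delta^2).$$
To see this, substitute $s=u/\varepsilon$ and $s=\delta u$. By the inverse function theorem, we can make these four values the endpoints of $I$ and $I'$.

For $X$ away from $0$ and $1$, the solutions of $A(s)=X$ are close to $\infty$, $-1+1/X$ and $0$. The third continues analytically across $I$, and the first across $I'$. Thus the first two are exchanged across $I$, and the last two across $I'$.

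By (9), the three functions (11) are exchanged in the same way. They are bounded at the endpoints, so they glue to a rational function of $s$. It vanishes at $-1$. Its only poles are a simple pole at $0$ and a pole of order at most 2 at $\infty$. ∎

### 3.3 The parametrization

For *any* pair of the form (10), define coefficients by
$$\begin{aligned}W&=\omega_2A^2+\omega_1A+\omega_0-\sum_{j\ge0}F_jA^{-j-1}&&(s\to\infty),\\ A&=\mu-bW-\sum_{j\ge0}m_jW^{-j-1}&&(s\to0).\end{aligned}\tag{12}$$
Put $a=F_2$, $f=m_0$ and $Y=a\omega_1-1$. Let $\mathcal S$ be the set of pairs with $F_0=1$ and $F_1=F_3=0$, modulo the rescalings $(A,W)\mapsto(\ell A,W/\ell)$.

On $\mathcal S$, the form $W\,dA$ has residues $1$ at $\infty$ and $-f$ at $0$. Hence $AW=1-f$ at $s=-1$. The residues of $AW^2dA$ at $\infty,-1,0$ are then $2a\omega_1-1$, $-(1-f)^2$ and $f^2-2\mu m_1+2bm_2$. They sum to zero, so
$$Y=\mu m_1-f-bm_2.$$

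Define the following functions on $\mathcal S$:
$$x=\frac1f,\quad y_r=\frac{am_1^2}f,\quad y_b=\frac{bm_1^2}f,\quad Z=\frac{y_r}Y,\quad U=\frac{Y^2}{y_r},\quad D=\frac{fm_2}{m_1^2}-1-f,\tag{13}$$
and $V=D-U$.

*For the pair of Lemma 4, these are the plane network series of Section 2.2.* Indeed, (11) gives $\mu=1$, $m_1=\widetilde F_1/b$ and $m_2=(\widetilde F_2-bf^2)/b^2$. Deleting a root leaf shows that $m_1$ counts all rooted coloured maps. Suppressing a root vertex of degree 2 shows that $bm_2$ counts those with a blue root edge. So $Y$ counts those with a red root edge.

A rooted map is its root block with a rooted map inserted in each corner. Each insertion has weight $m_1/f$. A block with $n$ vertices, $i$ red edges and $j$ blue edges therefore gets weight $f^2x^ny_r^iy_b^j$. Hence $Y=y_r/Z$ and $bm_2=y_b(1+D)+fy_b$, where the last term is the loop. This is (13).

**Coordinates.** Rescale so that $\lambda=1$, and put $\nu=p+q$. The residues $\bar F_j=\operatorname{Res}_\infty(A-c)^jW\,dA$ are
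$$\bar F_0=\nu k+2qw-r,\qquad \bar F_1=\nu^2w-pk,\qquad \bar F_2=\nu\bar F_0+pk-2\nu pw,$$
$$\bar F_3=-p\bar F_0-(1+2\nu)pk+(2\nu^3+2\nu p+p^2)w.$$
Introduce
$$\eta=q/\nu,\quad\theta=1-\eta,\quad\kappa=\eta\theta,\quad\alpha=1-2\eta,\quad\sigma=c-\theta,\quad\psi=\nu^2w,\quad\rho=\sigma+\psi.$$
The equations of $\mathcal S$ become
$$k=\frac{\theta+\rho}{\theta\nu},\qquad r=\frac{\rho+2\kappa\psi/\nu}\theta,\qquad(\nu+\kappa)\sigma=\rho(1-5\kappa+3\alpha\sigma)-\kappa\alpha+2\sigma^3.\tag{14}$$
Where $\sigma\ne0$ they have independent differentials, and $(\eta,\rho,\sigma)$ are coordinates on $\mathcal S$. Expanding (12) gives
$$\begin{gathered}a=\nu+\kappa-\sigma^2-\alpha\rho,\qquad b=-q/r,\qquad f=pr-\rho+\eta=(\nu-1)\rho+\eta+2\kappa\psi,\\ m_1=r(1+\psi/\nu)-(\rho-\eta)(k+w),\\ fm_2-m_1^2=r\big[f^2(k+2w)+fpr^2-r(pr-qw)^2\big].\end{gathered}\tag{15}$$

**Proposition 5.** For $(x,y_r,y_b)$ near $(0,1,0)$ with $x>0$, there is a point of $\mathcal S$, analytic in these weights, at which (13) gives the weights and the solution of (4) near $(U,V,Z)=(1,0,1)$. As the weights tend to $(0,1,0)$, we have $\eta\to0$, $\rho\to1$, $\nu\to\infty$ and $\nu\sigma\to1$.

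*Proof.* Write $\varepsilon=1/\nu$. The equation $f=1/x$ and the last equation of (14) read
$$\varepsilon=\frac{x\rho}{1+x(\rho-\eta-2\kappa\psi)},\qquad\sigma=\varepsilon\big(\rho(1-5\kappa+3\alpha\sigma)-\kappa\alpha-\kappa\sigma+2\sigma^3\big).$$
For small $x$ they have a unique small solution $(\varepsilon,\sigma)$, analytic in $(x,\rho,\eta)$. On this branch $\varepsilon/x$, $r$ and $m_1$ are each $\rho$ times a unit. So $y_r$ and $y_b$ are analytic, and at $x=0$ they equal $\rho/\theta^2$ and $-\eta/\theta$. The branch is therefore parametrized by $(x,y_r,y_b)$ near the segment $\{x=y_b=0,\ 0\le y_r\le1\}$.

The solution of (4) is also analytic near this segment, by the implicit function theorem. It suffices to show that it agrees with (13) on an open subset.

Take the pair of Lemma 4 with $x$ and $b$ small, and let $a\to0$. Before rescaling, its construction gives $\lambda\asymp a$ and $c=O(a)$, with $p$ near $1$ and $q$ near $0$. After rescaling, $\nu\to\infty$, $\eta$ is small and $\sigma$ is bounded. The formula for $f$ forces $\rho\to0$, and then (14) forces $\sigma\to0$. These estimates are locally uniform in $(f,b)$. So the pair lies on our branch for an open set of weights, where (13) has been proved. ∎

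As a check, take $\rho=1$, $\eta=-1$ and $\nu\to\infty$. Then $U,V\to1$, and (4) and (13)–(15) give $2H\sim25x^2$ and $2K\sim16x^2$. Indeed, $K_4$ has 25 colourings without a red triangle in which a given edge is blue, and 16 in which it is red.

## 4. Inequalities

Keep $\lambda=1$, so that
$$A'=1-\frac q{s^2}-\frac p{(s+1)^2},\qquad W'=k+2w(s+1)-\frac r{s^2}.$$
Consider the points of $\mathcal S$ with
$$0\le\eta\le\tfrac1{10},\qquad\tfrac12\le\rho\le\tfrac52,\qquad0<\sigma\le\tfrac12,\qquad f\ge4.49.\tag{16}$$
At such points $0\le\psi\le\rho$ and $r\ge\rho/\theta$. Also $\rho(1-5\kappa)-\kappa\alpha\ge0.2$ and $0.2/\sigma+2\sigma^2\ge0.8$. So (14) gives
$$\nu\ge\rho(3\alpha+2-10\kappa)-2\kappa\alpha-\kappa+0.4\ge3.5\rho+0.16.$$
Since $4.49\le f\le(\nu-0.82)\rho+0.1$, it follows that $\nu>4.4$.

The function $A'$ has a unique positive zero $t$. It is simple, and
$$\nu=\frac{(t+1)^2}{1+\epsilon},\qquad\text{where }\epsilon=\frac{\eta(2t+1)}{t^2}.$$
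In particular $t\ge\sqrt\nu-1>1.09$. Put $\Delta=W'(t)$. Substituting (14) gives
$$\nu t^2\Delta=t^2-\rho\,\frac{2t+1}{1+\epsilon}+2\psi\,\frac{t(t+\eta)}{t+1}.\tag{17}$$
Let $\mathcal R$ be the set of points that satisfy (16) and $\Delta\ge0$.

**Lemma 6.** The following hold on $\mathcal R$.

1. $\sigma<1/2$.
2. $m_1>0$. If $0.87\le y_r\le1.12$ and $-0.054\le y_b<0$, then $0<\eta<1/10$ and $1/2<\rho<5/2$.
3. $A'$ and $W'$ have no common zero other than possibly $t$.
4. If $\Delta=0$, then $W'''(t)A''(t)\ne W''(t)A'''(t)$.

*Proof.* **1.** Suppose $\sigma=1/2$. Then (14) gives $\nu\le5\rho(1-3\eta)+1/2$. Thus $(t+1)^2\le(13-37.5\eta)(1+2.7\eta)\le13$, and $t<2.61$. By (17), $\rho J\le t^3/(t+1)$, where
$$J=\frac{3t+1}{t+1}-\eta\left[\Big(2+\frac1t\Big)^2+\frac{2t}{t+1}\right]>0.$$
Consequently
$$\Big(\frac{(t+1)^2}{1+\epsilon}-\frac12\Big)\frac{J}{1-3\eta}\le\frac{5t^3}{t+1}.\tag{18}$$

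Both $J/(1-3\eta)$ and $1/(1+\epsilon)$ increase with $t$ and are monotone in $\eta$. On each interval below, bound them from below at the left endpoint. With these constants inserted, the ratio of the left side of (18) to the right side decreases with $t$. So it suffices to compare the two sides at the right endpoint.

| range of $t$ | $J/(1-3\eta)\ge$ | $1/(1+\epsilon)\ge$ | left side $\ge$ | right side $\le$ |
|---|---|---|---|---|
| $[1.09,\,1.4]$ | 1.55 | 0.78 | 6.18 | 5.72 |
| $[1.4,\,1.8]$ | 1.87 | 0.83 | 11.2 | 10.5 |
| $[1.8,\,2.2]$ | 2.14 | 0.87 | 17.9 | 16.7 |
| $[2.2,\,2.61]$ | 2.33 | 0.89 | 25.8 | 24.7 |

Every row contradicts (18).

**2.** From (14) and (15),
$$\frac{m_1}r\ge1-\frac{\alpha+\sigma+\theta\rho/\nu}\nu>0,\qquad\frac{pr}f=1+\frac{\rho-\eta}f\ge1+\frac{0.8}\nu.$$
Put $M=(m_1/r)^2pr/f$. Then $-y_b=M\eta/\theta$ and $y_r=Mar/p\ge M\rho a/\nu$. We exclude the four boundary cases.

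- If $\eta=0$, then $y_b=0$.
- If $\eta=1/10$, then $M\ge(1-1.56/4.4)^2(1+0.8/4.4)>0.49$. So $-y_b>0.054$.
- If $\rho=5/2$, then $\nu\ge8.9$ and $a/\nu>0.69$. Also $M\ge(1-1.79/8.9)^2(1+0.8/8.9)>0.69$. So $y_r>1.19$.
- If $\rho=1/2$, then $r\psi/\nu\le(\rho-\eta)k$, so $m_1\le r\le0.58$. Also $a/f\le2(\nu-0.31)/(\nu-1)<2.41$. So $y_r<0.82$.

**3.** Besides $t$, the function $A'$ has exactly one real zero, $-1-\zeta$, with $\zeta>0$ and $p\le\zeta^2\le\nu$. Its equation gives $\nu/(\zeta+1)^2\le1-\theta(2\zeta+1)/(\zeta+1)^2$. Hence
$$\nu W'(-1-\zeta)\ge1-\rho\,\frac{3+2/\zeta+2\eta}{(\zeta+1)^2}\ge1-\frac{4.3\rho}{3.15\rho+4.9}>0.$$
If $q>0$, there are also two conjugate zeros $z,\bar z$. The product of all four zeros is $-q$, so $|z|^2\le q/(p-1)<0.15$. Since $k<0.55$ and $w<0.07$, we get $|z^2(k+2w(z+1))|<0.12<r$. Thus $W'(z)\neq0$.

**4.** At $t$ we have
$$1+\frac{tW'''}{3W''}=\frac{wt^3}{r+wt^3},\qquad1+\frac{tA'''}{3A''}=\Big(1+t+\frac\eta\theta\,\frac{(t+1)^4}{t^3}\Big)^{-1}.$$
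If $\Delta=0$, then $r/t^2\ge k\ge w\nu/\theta$. Also $\epsilon\le0.3/t$, so $\nu\ge t(t+1.7)$. The first quantity is therefore at most $\big(1+(t+1.7)/\theta\big)^{-1}$. Since $(t+1)^4/t^3\le t+15$, the second is at least $\big(1+(t+1.5)/\theta\big)^{-1}$. ∎

## 5. The singularity of the parametrization

An analytic map between 3-manifolds is a *fold* at a point if, in suitable local coordinates, it is
$$(\tau,\xi_1,\xi_2)\mapsto(\varphi,\xi_1,\xi_2),\qquad\varphi=\tau^2.$$
By the Morse lemma with parameters, this holds when the differential has a one-dimensional kernel along which the Jacobian determinant has nonzero derivative.

**Proposition 7.** Let $\pi=(x,y_r,y_b)$. Near any point of $\mathcal R$ we have $dx\ne0$, and the following hold.

1. $dY$ and $dD$ are linear combinations of $dx,dy_r,dy_b$ with analytic coefficients.
2. If $\Delta>0$ at the point, then $\pi$ is a local diffeomorphism.
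3. If $\Delta=0$ at the point, then $\pi$ is a fold along $\{\Delta=0\}$. Moreover $(Y,D)=\Psi_0+\tau^3\Psi_1$, where $\Psi_0,\Psi_1$ are analytic functions of $\pi$ and $\Psi_1\ne(0,0)$ at the point.

*Proof.* By (14) and (15), $\partial f/\partial\rho>0$, so $dx\neq0$. Use the rescaling to normalize $m_1=1$. We may then replace $\pi$ by $(f,a,b)$, and $(Y,D)$ by $(\omega_1,m_2)$.

To a variation $\delta$ of the seven parameters in (10), associate
$$E_\delta=\delta W\cdot A'-\delta A\cdot W'.$$
It lies in the 7-dimensional space $\mathcal E_0$ spanned by $s^2,s,1,s^{-1},s^{-2},s^{-3},(s+1)^{-1}$. For any $E\in\mathcal E_0$, define dotted coefficients by the following expansions, at $\infty$ and at $0$ respectively:
$$\frac E{A'}=\dot\omega_2A^2+\dot\omega_1A+\dot\omega_0-\sum_j\dot F_jA^{-j-1},\qquad-\frac E{W'}=\dot\mu-\dot bW-\sum_j\dot m_jW^{-j-1}.\tag{19}$$
For $E=E_\delta$, they are the variations of the coefficients in (12).

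**Step 1: the forms $\dot F_0,\dots,\dot F_3,\dot m_0,\dot m_1,\dot b$ are independent on $\mathcal E_0$.** This claim is invariant under rescaling, so we check it with $\lambda=1$. Suppose all seven vanish at $E$. The conditions on $\dot b,\dot m_0,\dot F_0$ give
$$E=e_0s^{-2}+e_1+e_2s+e_3s^2.$$
Put $\ell=e_1-e_2+e_3$. The other conditions are $\operatorname{Res}_0WE\,ds=0$ and $\operatorname{Res}_\infty(A-c)^jE\,ds=0$ for $j=1,2,3$. They are equivalent to
$$re_1+(k+2w)e_0=0,\qquad qe_1+p\ell+e_0=0,$$
$$\nu^2e_2-2\nu pe_3=2p\ell,\qquad3\nu pe_2-(\nu^3+3\nu p+3p^2)e_3=3p\ell.$$
The last two give $e_1=(1+\chi)\ell$, where
$$\chi=\frac\theta\nu\Big(2+\frac{3\alpha^2}{\nu+3\kappa}\Big)<\frac3\nu.$$
Since $q(k+2w)-r=\eta-\rho$, the first two then give $\ell\,[1+2pw-\chi(\rho-\eta)]=0$. The bracket is positive because $\nu>3.5\rho$. So $\ell=0$, and $E=0$.

Let $\mathcal E$ be the subspace where $\dot F_0=\dot F_1=\dot F_3=\dot m_1=0$. It has a basis $E^f,E^a,E^b$ dual to $\dot m_0,\dot F_2,\dot b$, depending analytically on the point. The tangent space of $\mathcal S$ is $\{\delta:E_\delta\in\mathcal E\}$. On it,
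$$E_\delta=\delta f\,E^f+\delta a\,E^a+\delta b\,E^b.$$
Applying $\dot\omega_1$ and $\dot m_2$ proves part 1.

**Step 2: the kernel.** Suppose $E_\delta=0$, and put $h=\delta A/A'=\delta W/W'$. This function vanishes at $0$ and $-1$, and is $O(s)$ at infinity. Its finite poles are common zeros of $A'$ and $W'$. If $\Delta>0$, Lemma 6(3) gives $h=0$. This proves part 2.

If $\Delta=0$, the kernel is spanned by the vector $\mathbf v$ with
$$\mathbf vA=hA',\qquad\mathbf vW=hW',\qquad h=\frac{s(s+1)}{s-t}.$$
At all nearby points we have $E_\delta(t)=-\Delta\cdot(\delta A)(t)$. So at our point the image of $\delta\mapsto E_\delta$ is the hyperplane $E(t)=0$. This hyperplane does not contain $\mathcal E$, because $\dim\mathcal S=3$.

Use $E(t)$ as one coordinate on $\mathcal E$. Since $(\mathbf vA)(t)=t(t+1)A''(t)\ne0$, the Jacobian determinant of $\pi$ is $\Delta$ times a unit. Taking the variation of $t$ into account,
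$$\mathbf v\Delta=\frac{t(t+1)}2\Big(W'''-\frac{W''A'''}{A''}\Big)(t).$$
This is nonzero by Lemma 6(4). Hence $\pi$ is a fold.

**Step 3: the cubic term.** Separate $(\omega_1,m_2)$ into its even and odd parts in $\tau$. By part 1, the odd part is divisible by $\tau^3$. To show that its coefficient is nonzero, it suffices to find a coefficient in part 1 whose $\mathbf v$-derivative is nonzero.

Since $df\ne0$, one of $E=E^a,E^b$ satisfies $E(t)\ne0$. At every point this $E$ has no residues, so it has a Laurent polynomial primitive $\mathfrak E$. Put $\widehat E=\mathbf vE-(hE)'$. The dotted coefficients of $\widehat E$ are the $\mathbf v$-derivatives of those of $E$. In particular, the seven forms of Step 1 vanish on $\widehat E$.

By (19), the residues of $\mathfrak E\widehat E\,ds$ at $\infty$, $0$ and $t$ are
$$-\tfrac12\dot F_2(E)\;\mathbf v\big(\dot\omega_1(E)\big),\qquad-\tfrac12\dot b(E)\;\mathbf v\big(\dot m_2(E)\big),\qquad t(t+1)E(t)^2.$$
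There are no other poles, and the third residue is nonzero. So one of the first two is nonzero, as required. ∎

## 6. Proof of Theorem 1

### 6.1 The graph series reaches the fold

Let $x_1\le R$ be maximal such that the following hold for $0<x<x_1$.

- At $P(x)$, we have $N<1/3$ and $Q_m$ is positive definite.
- There is a continuous path $\Theta(x)\in\mathcal S$ satisfying (16) strictly and $\Delta>0$, along which (13) gives $P(x),Z(x),y_r(x),y_b(x)$.
- The functions (13) satisfy (4) in a neighbourhood of each $\Theta(x)$.

As $x\to0$, we have $Q_m\to\operatorname{diag}(1/2,1)$, $y_r\to1$ and $y_b\to0^-$. Take $\Theta(x)$ from Proposition 5. Then $\eta,\sigma\to0^+$ and $t\to\infty$, so $\Delta>0$ by (17). Hence $x_1>0$.

Lemma 2 applies on $(0,x_1)$. In particular $x_1$ is finite. As $x\uparrow x_1$, the point $P(x)$ increases to a finite limit $P_*$. The effective weights also converge, and the limit of $y_b$ is negative by (6).

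Near $x_1$ the quantity $f=1/x$ is bounded. So $\nu$ is bounded, and $\sigma$ stays away from $0$ by (14). All limit points of $\Theta(x)$ therefore lie in $\mathcal R$. They form a connected subset of a fibre of $\pi$. By Proposition 7, this subset is a single point $\Theta_*$. By Lemmas 2 and 6, the inequalities (16) are strict at $\Theta_*$.

The matrix $Q_m$ is bounded, since it is positive definite and its diagonal is bounded above. By Proposition 7(1), $\partial(U,V)/\partial(y_r,y_b)$ has a finite limit. The right side of (5) has an invertible limit. Hence *both matrices have invertible limits*, and the limit of $Q_m$ is positive definite.

Suppose that $\Delta(\Theta_*)>0$. Then $(x,U,V)$ are local coordinates on $\mathcal S$, and (4) continues $H$ and $K$ analytically around $P_*$. Since $Q_g\succeq I/8$, the implicit function theorem continues $U(x)$ and $V(x)$ through $x_1$. Pringsheim's theorem gives $x_1<R$. All three conditions then persist beyond $x_1$, a contradiction.

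Therefore $\Delta(\Theta_*)=0$.

### 6.2 The singularity of $T$

Apply Proposition 7(3), with $\tau>0$ along the path. Then $(U,V)$ is an analytic function of the weights plus $\tau^3$ times a nonvanishing analytic vector. The first summand has invertible Jacobian in $(y_r,y_b)$. So $(y_r,y_b)$ is an analytic function of $(x,U,V,\tau^3)$, with nonzero derivative in the last argument.

The differential of $(x,U,V)$ is an invertible matrix times $d\pi$. So this map is also a fold along $\{\Delta=0\}$. From now on $\varphi(x,U,V)$ denotes its fold coordinate, which is $\tau^2$ times a positive unit. By (4), near the points $P(x)$ with $x$ close to $x_1$,
$$(K,H)=\Xi_0+\varphi^{3/2}\,\Xi_1,\tag{20}$$
where $\Xi_0,\Xi_1$ are analytic at $P_*$ and $\Xi_1(P_*)\ne(0,0)$.

Let $g\neq0$ be a component of $\Xi_1(P_*)$. The second derivatives of $H$ and $K$ are nonnegative. Their $\varphi^{-1/2}$ terms show that $g\,\varphi_i\varphi_j\ge0$ at $P_*$ for all $i,j\in\{x,U,V\}$. Thus the nonzero components of $\nabla\varphi(P_*)$ have a common sign.

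By Lemma 2, $P'(x)$ has a finite limit, and all its components are positive. Since $\varphi(P(x))$ tends to $0$ from above, the common sign is negative, and
$$\lim_{x\uparrow x_1}\frac d{dx}\varphi(P(x))<0.\tag{21}$$
At $\Theta_*$ the pullback of $d\varphi$ vanishes, while $dx\ne0$. So $\varphi_U$ and $\varphi_V$ are not both zero, and $\varphi_U+\varphi_V<0$.

Integrate (20) from points near $P(x)$ along segments of a small fixed length in the direction $-(0,1,1)$. These segments lie in $\{\varphi>0\}$ and in the interior of the convergence domain, so (20) holds along them. Their far ends stay in a compact part of that interior, by the remark after (1). We obtain
$$T=T_0+T_1\varphi^{5/2},\tag{22}$$
with $T_0,T_1$ analytic at $P_*$ and $T_1(P_*)\ne0$.

### 6.3 Two-connected graphs

By (22), $\Lambda=\Lambda_0+T_1\varphi^{5/2}$ with $\Lambda_0$ analytic at $P_*$. The Hessian of $\Lambda_0$ in $(U,V)$ is invertible there, since $Q_g\succeq I/8$. Let $P_0(x)$ be the analytic curve through $P_*$ on which $\partial_U\Lambda_0=\partial_V\Lambda_0=0$.

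Solve $\Lambda_U=\Lambda_V=0$, treating $\varphi^{3/2}$ as an independent variable. This expresses $P(x)$ as an analytic function of $(x,\varphi^{3/2})$, with $P=P_0+O(\varphi^{3/2})$. Hence
$$\varphi=\varphi(P_0(x))+O(\varphi^{3/2}).$$
By (21), $\varphi(P_0(x))$ has a simple zero at $x_1$. So $\sqrt\varphi$ is an analytic function of $\sqrt{1-x/x_1}$ with a simple zero.

Stationarity gives $\Lambda_0(P)-\Lambda_0(P_0)=O(\varphi^3)$. Thus $B$ has a convergent expansion in powers of $\sqrt{1-x/x_1}$ of the form
$$B(x)=\Lambda_0(P_0(x))+B_5(1-x/x_1)^{5/2}+O\big((1-x/x_1)^3\big),\qquad B_5\ne0.\tag{23}$$
Since $B$ is analytic in $|x|<R$, we conclude that $x_1=R$.

Now let $|x|=R$ with $x\ne R$. Each of $U,V$ has two consecutive positive coefficients, so $|U(x)|<U(R)$ and $|V(x)|<V(R)$. Hence $T$ is analytic at $P(x)$. The quantities $U$, $1+V$ and $1+xD$ are nonzero, by (2) and the identity $(1+xD)(1-\xi)=1$.

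It remains to check that $Q_g$ is invertible at such a point. Replace $S+H$ by $S+H+z$ in (2) and (3). Then
$$Q_g^{-1}=\frac{\partial(U,V)}{\partial(\log y,\,z)}\quad\text{at }y=1,\ z=0.$$
By (3), its entries are power series in $x$ with nonnegative coefficients. By Lemma 2 they are bounded on $[0,R)$, and hence on the disc. So $Q_g$ is invertible on $|x|=R$.

The implicit function theorem now shows that $R$ is the only singularity of $B$ on its circle of convergence. The transfer theorem [FS, Ch. VI], applied to (23), gives the estimate for $g_n^{(2)}$.

### 6.4 Connected and arbitrary graphs

We follow the last step of [GN]. Let $C(x)=\sum g_n^{(1)}x^n/n!$ and $C^\bullet=xC'$. A graph is planar and triangle-free exactly when its blocks are. Therefore
$$x=C^\bullet e^{-B'(C^\bullet)},\qquad C=C^\bullet-C^\bullet B'(C^\bullet)+B(C^\bullet).$$

By Lemma 2, $RB''(R)\le0.7$. So $ze^{-B'(z)}$ has nonzero derivative on $|z|\le R$. It follows that $C^\bullet$ is analytic until it reaches the value $R$, which happens at $x=1/\gamma:=Re^{-B'(R)}$. Elsewhere on the circle $|x|=1/\gamma$ we have $|C^\bullet|<R$, so $C^\bullet$ is analytic there.

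Inverting with the help of (23) shows that the first singular term of $C^\bullet$ is a nonzero multiple of $(1-\gamma x)^{3/2}$. The first singular terms of $C$, $e^C$ and $C^j/j!$ for $j\ge1$ are therefore nonzero multiples of $(1-\gamma x)^{5/2}$.

The transfer theorem gives the estimates for $g_n^{(1)}$ and $g_n$. It also shows that the probability of having $j$ components tends to $e^{-C_*}C_*^{j-1}/(j-1)!$, where
$$C_*=C(1/\gamma)=R-RB'(R)+B(R).\qquad∎$$

## 7. Numerical values

Equations (13)–(15) express $x,U,V,Z,y_b$ rationally in $(\eta,\rho,\sigma)$. Equation (4) then does the same for $H$ and $K$. The point $\Theta_*$ satisfies $\Delta=0$ and the two equations (2) with $y=1$. Solving these numerically in the box (16), without certified error bounds, gives
$$(\eta,\rho,\sigma)\approx(0.00686,\ 1.4694,\ 0.3006),\qquad R\approx0.08262,\quad U(R)\approx1.0090,\quad V(R)\approx0.0987.$$
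A triangle-free planar block with $n\ge4$ vertices has between $n$ and $2n$ edges. Hence
$$\tfrac R4\,(U(R)-1)\le B'(R)-R\le\tfrac R2\,(U(R)-1),$$
which gives $\gamma\approx13.15$. The limiting probability of being connected is about $0.924$.

By Theorem 1 and [GN], the probability that a uniform planar graph on $n$ vertices is triangle-free is asymptotic to a constant times $(\gamma/\gamma_0)^n$, with $\gamma/\gamma_0\approx0.483$.
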